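\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Fu}{Fu}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

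\title[The range of convex Fujita numbers]{All convex Fujita numbers up to $n+1$ occur for every projective group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- For every projective group $\pi$, every $n\geq2$ and every $0\leq k\leq n+1$ we construct a smooth projective $n$-fold with ample canonical bundle, fundamental group $\pi$ and convex Fujita number $k$. The value $n+1$ is attained on a finite cover of any given $n$-fold, and for $n\geq3$ it can drop to $0$ in a smooth family.
\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{History and motivation}
Let $X$ be a smooth complex projective variety of dimension $n$ with an ample divisor $A$. Fujita's freeness conjecture \cite{Fuj87} asserts that $K_X+sA$ is globally generated for $s\geq n+1$. Dimensions two to five were settled in \cite{Rei88,EL93,Kaw97,YZ20}. Han \cite{Han26} recently obtained a bound linear in $n$, and the preprint \cite{OAI26} announces a proof of the conjecture.

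Projective space shows that $n+1$ cannot be lowered, and the weighted hypersurfaces of Catanese \cite{Cat22} show that Fujita's prediction is sharp in general type as well. These varieties are simply connected, whereas $s\geq2$ suffices on abelian varieties. One may therefore hope that some condition on $\pi_1(X)$, perhaps together with positivity of $K_X$, leads to a better bound. We show that this is not so.

\subsection{Convex Fujita numbers}
The following invariant is due to Chen, K\"uronya, Mustopa and Stix \cite{CKMSa}.

\begin{defi}
The \textbf{convex Fujita number} $\Fu(X)$ is the least $k\geq0$ such that $K_X+A$ is globally generated whenever $A$ is a sum of at least $k$ ample divisors, the empty sum being $0$. One calls $X$ \textbf{Fujita simple} if $\Fu(X)=0$, and \textbf{Fujita extreme} if $\Fu(X)\geq n+1$.
\end{defi}

A \textbf{projective group} is the fundamental group of a smooth projective variety. The main result of \cite{CKMSa}, Theorem~4.9 there, produces an $n$-fold with given projective group $\pi$ and $\Fu(X)=k$ for all $n\geq2$ and $0\leq k\leq n-1$. For $k=0$ the examples have ample canonical bundle. The sequel \cite{CKMSb} adds $(n,k)=(2,3)$ by blowing up surfaces, and gives Fujita extreme projective bundles over curves. To our knowledge, for arbitrary $\pi$ the value $n+1$ was not known to occur when $n\geq3$, nor the value $n$ when $n\geq4$.

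\subsection{Varieties with prescribed convex Fujita numbers}
Our main result covers the whole range up to Fujita's bound, and does so with canonically polarized varieties.

\begin{thmABC}[see Theorem~\ref{thm:main}]\label{A}
Let $\pi$ be a projective group, $n\geq2$ and $0\leq k\leq n+1$. Then some smooth projective variety $X$ of dimension $n$ satisfies
\begin{enumerate}
\item[(i)] $\pi_1(X)\simeq\pi$,
\item[(ii)] $K_X$ is ample, and
\item[(iii)] $\Fu(X)=k$.
\end{enumerate}
If $k\geq1$, there is a single ample divisor $A$ on $X$ such that $K_X+(k-1)A$ has a base point.
\end{thmABC}

For $n\leq4$ one always has $\Fu(X)\leq n+1$ by \cite[Proposition~2.5]{CKMSa}, so Theorem~\ref{A} lists all possible values. We do not address this inequality for arbitrary varieties of higher dimension. By its last assertion, Theorem~\ref{A} also holds for the variant of $\Fu$ defined with multiples of one ample divisor. For that variant, completeness of the list is exactly Fujita's conjecture. Our proofs use no case of the conjecture beyond surfaces.

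Most of our examples are $(\bZ/m\bZ)^r$-covers $X\to V$ in the style of Kawamata's covering trick. One branch divisor is very positive and makes $K_X$ ample. In the cyclic covers of \cite{CKMSa} such a divisor removes all base points. Here the cover is totally ramified over a point or a curve that avoids this divisor. There, and only there, a base point can survive. Whether it does is decided by a degree computation on one curve, so we need not know the ample cone of $X$.

The next result shows that Fujita's bound stays sharp when the fundamental group is also required to be infinite on every subvariety of positive dimension.

\begin{thmABC}[see \S\ref{sec:finite}]\label{B}
Every smooth projective variety $Y$ of dimension $n\geq2$ admits a finite surjective morphism $X\to Y$, inducing an isomorphism on $\pi_1$, with $X$ smooth, $K_X$ ample and $\Fu(X)=n+1$.
\end{thmABC}

For an abelian variety $Y$ we obtain Fujita extreme varieties with finite Albanese morphism and Stein universal cover. Finally, even the diffeomorphism type does not distinguish the two ends of the range.

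\begin{thmABC}[see \S\ref{sec:deform}]\label{C}
Let $\pi$ be a projective group and $n\geq3$. There is a smooth projective family of $n$-folds $X_t$ over a smooth connected curve $T$, with $K_{X_t}$ ample and $\pi_1(X_t)\simeq\pi$, and a point $o\in T$ such that
\[
\Fu(X_o)=0\qquad\text{and}\qquad\Fu(X_t)=n+1\quad\text{for all }t\neq o.
\]
\end{thmABC}

That $\Fu$ can jump in families is already visible on K3 and abelian surfaces, where it takes the values $0$ and $2$, see \cite{CKMSb}. We do not know whether Theorem~\ref{C} holds for $n=2$, or whether one family can realize all values $0,\dots,n+1$.

\section{Preliminaries on linear systems}

Varieties are irreducible and defined over $\bC$. We write $\sim$ for linear and $\equiv$ for numerical equivalence. Pullbacks along blow-ups and projections are usually suppressed. The \emph{meridian} of a prime divisor is a small loop around it.

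\subsection{Lefschetz theorems}
We use the following case of the theorem of Goresky and MacPherson \cite[Part~II, \S1.1]{GM88}.

\begin{thm}\label{thm:GM}
Let $U$ be a smooth variety of dimension $n$. Let $\varphi:U\to\bP^N$ be generically finite onto its image, with fibers of dimension at most $1$. Let $\Lambda$ be a hyperplane, assumed general unless $\varphi$ is proper. Then the pair $(U,\varphi^{-1}\Lambda)$ is $(n-1)$-connected.
\end{thm}

We call a divisor on a projective variety \textbf{almost ample} if a positive multiple is globally generated and defines such a morphism $\varphi$. This property is stable under finite surjective pullback.

\begin{lem}\label{lem:lef}
Let $R$ be a smooth almost ample divisor on a smooth projective variety $X$ of dimension $n\geq2$.
\begin{enumerate}
\item $R$ is connected and $\pi_1(R)\to\pi_1(X)$ is surjective.
\item A line bundle that is trivial on $R$ is trivial, provided that it is numerically trivial or $n\geq3$.
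\end{enumerate}
\end{lem}
\begin{proof}
Theorem~\ref{thm:GM} gives (1). Numerically trivial line bundles correspond to unitary characters of $\pi_1$, so (1) implies the first case of (2). For $n\geq3$ the map $\rH^2(X,\bQ)\to\rH^2(R,\bQ)$ is injective, which reduces the second case to the first.
\end{proof}

\subsection{Global generation}
All base points in this paper come from the fact that $K_C+q$ has the base point $q$ on a smooth projective curve $C$. In the opposite direction we use the following standard lemma.

\begin{lem}\label{lem:gg}
Let $P$ be an ample divisor on a smooth projective variety $V$ of dimension $n$.
\begin{enumerate}
\item If $D$ is a smooth divisor, then $\rH^i(V,K_V+D+P)=0$ for $i>0$. If moreover $B$ is ample and globally generated, then $K_V+D+nB+P$ is globally generated.
\item Let $G_1,\dots,G_{n-1}$ be effective nef divisors whose intersection scheme is an integral curve $C$ with $(P\cdot C)\geq2$. Then no smooth point of $C$ is a base point of $K_V+\sum G_i+P$.
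\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply Kodaira vanishing on $V$ and $D$, and then Castelnuovo--Mumford regularity \cite[Theorem~1.8.5]{Laz04}.

(2) By the Koszul resolution of $\cO_C$ and Kodaira vanishing, all sections of the restriction $\omega_C(P)$ lift to $V$. For a smooth point $x\in C$, the space $\rH^1(C,\omega_C(P-x))$ is dual to $\rH^0(C,\cO_C(x-P))=0$.
\end{proof}

\subsection{Bertini's theorem in families}
We need to know that reducible complete intersection curves occur only in high codimension. For hypersurface sections of large degree this is due to Benoist \cite{Ben11}. We prove the version we need by the point counting method of Poonen and Slavov \cite{PS20}, see also \cite{KS21}, with a higher moment in place of the variance.

\begin{lem}\label{lem:bertini}
Let $\cE$ be a vector bundle of rank $d$ on a quasi-projective scheme $U$. Let $\cA$ be a finite dimensional affine space of sections of $\cE$ that surjects onto $\bigoplus_{i=1}^{2\ell}\cE|_{x_i}$ for all distinct points $x_1,\dots,x_{2\ell}\in U$.
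\begin{enumerate}
\item If $\dim U\leq d$, the sections with infinitely many zeros have codimension at least $\ell$ in $\cA$.
\item If $U$ is a variety of dimension $d+1$, the sections that vanish on two distinct irreducible curves have codimension at least $\ell$ in $\cA$.
\end{enumerate}
\end{lem}
\begin{proof}
Both loci are constructible. For (1), the space of sections together with $2\ell$ distinct zeros has dimension at most $\dim\cA$. Its fiber over a section with infinitely many zeros has dimension at least $2\ell$.

For (2), let $\beta$ be the dimension of the locus. There is a variety $\cA'$ of dimension $\beta$, quasi-finite over $\cA$, over which the zero schemes contain two families of geometrically irreducible curves that are distinct in every fiber. We spread out and specialize to a finite field, preserving these properties, the hypothesis on $\cA$, and the dimensions and geometric irreducibility of $U$ and $\cA'$. Let $\bF_q$ run through the finite extensions of this field.

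For uniformly random $s\in\cA(\bF_q)$, the events $s(x)=0$ with $x\in U(\bF_q)$ have probability $q^{-d}$, and any $2\ell$ of them are independent. By the Lang--Weil estimates \cite{LW54}, the number $\xi$ of rational zeros of $s$ has mean $\mu=q+O(q^{1/2})$. Expand the expectation of $(\xi-\mu)^{2\ell}$ as a sum over $2\ell$-tuples of points. A tuple in which some point occurs exactly once contributes $0$. The other tuples involve $j\leq\ell$ distinct points. There are $O(q^{(d+1)j})$ of these, each contributing at most $q^{-dj}$. Thus the expectation is $O(q^\ell)$, and $\xi\geq3q/2$ has probability $O(q^{-\ell})$.

By Lang--Weil again, the image of $\cA'(\bF_q)$ has at least $cq^\beta$ elements for some $c>0$ and all large $q$, and each of them has $\xi\geq2q-O(q^{1/2})$. Hence $\beta\leq\dim\cA-\ell$.
\end{proof}

\section{Totally branched abelian covers}\label{sec:covers}

\subsection{The construction}

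\begin{defi}
A \textbf{covering datum} on a smooth projective variety $V$ of dimension $n\geq2$ consists of a prime $m>n$, an integer $w$ prime to $m$, divisors $L,M_0,M_1$, and smooth prime divisors $D_0,\dots,D_r$ with simple normal crossings, where $2\leq r\leq n$, subject to the following conditions.
\begin{enumerate}
\item[(D1)] $D_0\sim L+mM_0$, \ $D_1\sim wL+mM_1$, \ and $D_2\sim\dots\sim D_r\sim L$.
\item[(D2)] $\Sigma=D_1\cap\dots\cap D_r$ is nonempty and disjoint from $D_0$.
\item[(D3)] $L$ and $D_0$ are almost ample.
\item[(D4)] The meridian of $D_1$ has finite order prime to $m$ in $\pi_1(V\setminus D_1)$.
\item[(D5)] For some ample and globally generated $B$, the $\bQ$-divisor $\frac1mD_0-\theta D_1-(n+1)B$ is ample for all rational $\theta\in[\frac1m,1]$.
\end{enumerate}
We write $D=D_1+\dots+D_r$.
\end{defi}

\begin{rmk}\label{rmk:D0}
If $r=n$, all conditions involving $D_0$ can be met after the other choices have been made. Indeed, take $B$ very ample, $M_0=aB$ with $a\gg0$, and $D_0\in|L+maB|$ general.
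\end{rmk}

Fix a covering datum. Put $w_1=w$, $w_i=1$ for $i\neq1$, and $M_i=0$ for $i\geq2$. Choose rational functions $\varphi_0=1,\varphi_1,\dots,\varphi_r$ with
\[
\dv(\varphi_i)=(D_i-mM_i)-w_i(D_0-mM_0).
\]
The \textbf{associated cover} $f:X\to V$ is the normalization of $V$ in the field generated by the $m$-th roots of the $\varphi_i$. The orders along $D_1,\dots,D_r$ show that its Galois group is $G\simeq(\bZ/m\bZ)^r$.

Any $v\in V$ lies outside some $D_j$ by (D2). For $i\neq j$ choose $c_i$ such that $m$ divides $c_iw_j-w_i$. The functions $\varphi_i\varphi_j^{-c_i}$ define the same Kummer extension, and their divisors are $D_i-c_iD_j$ modulo $m$. So, over a neighborhood of $v$, the variety $X$ is given by
\begin{equation}\label{eq:local}
t_i^m=z_i\qquad(i\neq j),
\end{equation}
where $z_i$ is a local equation of $D_i$. We read off the following facts.
\begin{itemize}
\item $X$ is smooth, and $f^*D_i=mR_i$ for smooth divisors $R_i$ with simple normal crossings.
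\item The inertia group $I_i$ of $R_i$ has order $m$, and $G=\prod_{i\neq j}I_i$ for each $j$. The stabilizer of $x\in X$ is the product of the $I_i$ with $x\in R_i$.
\item $R_1\cap\dots\cap R_r$ is fixed by $G$ and maps isomorphically onto $\Sigma$.
\end{itemize}
With $R=R_0-f^*M_0$ we have
\begin{equation}\label{eq:classes}
mR\sim f^*L,\qquad R_i\sim w_iR+f^*M_i,\qquad K_X\sim f^*K_V+(m-1)\sum_{i=0}^rR_i.
\end{equation}

\subsection{Fundamental group and Picard group}
Fundamental groups of abelian covers with ample branch divisors were studied by Pardini and Tovena \cite{PT95}. As there, the point is that inertia is central. Condition (D4) replaces positivity of $D_1$.

\begin{lem}\label{lem:pi1}
The map $f_*:\pi_1(X)\to\pi_1(V)$ is an isomorphism.
\end{lem}
\begin{proof}
Let $\tilde X$ be the universal cover of $X$. The lifts to $\tilde X$ of the elements of $G$ form an extension $\Gamma$ of $G$ by $\pi_1(X)$, and $\tilde X/\Gamma=V$.

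For $i\neq1$ the preimage $\tilde R_i$ of $R_i$ is connected by Lemma~\ref{lem:lef}. Hence each element of $I_i$ has a unique lift that fixes $\tilde R_i$ pointwise. These lifts form the pointwise stabilizer $\tilde I_i$ of $\tilde R_i$. This subgroup is normal in $\Gamma$ and injects into the abelian group $G$, so it is central. Therefore the $\tilde I_i$ with $i\neq1$ generate a central subgroup $\tilde G\simeq G$, and $\Gamma=\pi_1(X)\times\tilde G$.

The stabilizers of points over $V\setminus D_1$ lie in $\tilde G$. So $\tilde X/\tilde G\to V$ is an unramified $\Gamma/\tilde G$-cover over $V\setminus D_1$. Its local monodromy around $D_1$ is killed by $m$, and is thus trivial by (D4). This means that the inertia groups of the components of $\tilde R_1$ lie in $\tilde G$ too. Consequently $\tilde G$ is the subgroup generated by all elements with a fixed point. By Armstrong's theorem \cite{Arm68}, the quotient of $\Gamma$ by that subgroup is $\pi_1(\tilde X/\Gamma)$.
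\end{proof}

\begin{lem}\label{lem:pic}
If $n\geq3$, then $\Pic(X)=f^*\Pic(V)+\bZ R$.
\end{lem}
\begin{proof}
Let $A$ be a line bundle on $X$. For $g\in I_i$ with $i\neq1$, the bundle $g^*A\otimes A^{-1}$ is trivial on $R_i$, hence trivial by Lemma~\ref{lem:lef}. So $g^*A\simeq A$ for all $g\in G$. If we normalize these isomorphisms to be the identity over one fixed point of $G$, they form a linearization. By Hilbert's Theorem~90, $A$ has a nonzero invariant rational section. Its divisor is $G$-invariant, so it is a pullback plus an integral combination of the $R_i$. Now use \eqref{eq:classes}.
\end{proof}

\subsection{Base points of adjoint divisors}

\begin{prop}\label{prop:base}
The divisor $K_X$ is ample. If $A\in f^*\Pic(V)+\bZ R$ is nef and $K_X+A$ is not globally generated, then
\[
A\sim R_1+\dots+R_r+f^*M\equiv f^*\big(M+\tfrac1mD\big)
\]
for a divisor $M$ on $V$ such that $K_V+D+M$ has a base point on $\Sigma$.
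\end{prop}
\begin{proof}
By (D3) and (D5), a $\bQ$-divisor
\begin{equation}\label{eq:theta}
K_V+\sum_{i=0}^r\theta_iD_i\qquad\text{with }\theta_0\geq\tfrac1m\text{ and }0\leq\theta_i\leq1-\tfrac1m
\end{equation}
is the sum of $K_V+D_1+(n+1)B$ and an ample $\bQ$-divisor. By Lemma~\ref{lem:gg}(1) it is ample. In particular $K_X$ is ample.

Write $A\equiv f^*A'$ with a nef $\bQ$-divisor $A'$, and let $0\leq j\leq r$. As $w_j$ is prime to $m$, \eqref{eq:classes} provides a divisor $N_j$ on $V$ and an integer $0\leq e_j\leq m-1$ with
\[
K_X+A\sim f^*N_j+e_jR_j,\qquad N_j\equiv K_V+A'+\Big(1-\frac1m\Big)\sum_{i=0}^rD_i-\frac{e_j}mD_j .
\]
Unless $j=0$ and $e_0=m-1$, the class $N_j-A'$ has the form \eqref{eq:theta}. Then $N_j$ is globally generated by Lemma~\ref{lem:gg}(1), and all base points of $K_X+A$ lie on $R_j$.

Let $x$ be a base point. Taking $j=1,\dots,r$ we find $f(x)\in\Sigma$, and so $x\notin R_0$. It follows that $e_0=m-1$ and that $f(x)$ is a base point of $N_0$. By \eqref{eq:classes}, the divisor $M=N_0-K_V-D$ is as required.
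\end{proof}

\section{Varieties with prescribed fundamental group}

Throughout this section $Y$ is a smooth projective variety of dimension $n\geq2$, and $m>n$ is a prime. We prove the following form of Theorem~\ref{A}.

\begin{thm}\label{thm:main}
For every $0\leq k\leq n+1$ there is a smooth projective $n$-fold $X$ with $K_X$ ample and $\Fu(X)=k$, together with a surjective morphism $X\to Y$ that induces an isomorphism on $\pi_1$. If $k\geq1$, then $K_X+(k-1)A$ has a base point for some ample divisor $A$.
\end{thm}

Theorem~\ref{A} follows, since products with projective spaces and hyperplane sections realize any projective group in any dimension $n\geq2$.

The case $k=0$ is contained in the proofs of \cite[Propositions~4.1 and~4.7]{CKMSa}. For $n=2$ one takes a very general member of a large multiple of an ample class on $Y\times\bP^1$. For $n\geq3$ one takes a cyclic cover of $Y$ of large degree. From now on $k\geq1$.

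\subsection{Polarizations of degree one}
Let $V$ be a smooth projective $n$-fold, and let $s_1,\dots,s_n$ be sections of a divisor $L$ whose common zero scheme is a reduced point $p$. For $t\in\bP^{n-1}$, let $C_t\subset V$ be cut out by the linear forms in the $s_i$ that vanish at $t$. It is a smooth curve near $p$, and all its components have positive dimension. If $C_t$ is irreducible, then it is an integral curve, being a generically reduced complete intersection.

\begin{lem}\label{lem:ample}
If all $C_t$ have dimension $1$, then $L$ is almost ample. If all $C_t$ are irreducible, then $L$ is ample.
\end{lem}
\begin{proof}
We have $(L^n)=1$. Since the base locus of $L$ is finite, a multiple of $L$ is globally generated by Zariski's theorem \cite[Remark~2.1.32]{Laz04}. On an irreducible curve of $L$-degree $0$, some $s_i$ is nonzero and hence nowhere zero, and the other $s_j$ are constant multiples of it. So the curve is a component of some $C_t$ and misses $p$. Both assertions follow.
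\end{proof}

\begin{ex}\label{ex:blowup}
Let $H=aH_0$ with $H_0$ very ample on $Y$ and $a\geq2n$. Let $s_1,\dots,s_n\in\rH^0(Y,H)$ define smooth divisors with simple normal crossings. Blow up all common zeros except one point $p$. This gives $V\to Y$ with exceptional divisors $E_j$, of which there is at least one. The $s_i$ become sections of $L=H-\sum E_j$ that restrict to homogeneous coordinates on each $E_j\simeq\bP^{n-1}$. Their divisors $D_i$ have simple normal crossings and meet only in $p$. The $C_t$ are strict transforms of complete intersection curves in $Y$, so $L$ is almost ample. A general line in $E_j$ meets $D_1$ transversally in one point, so the meridian of $D_1$ is trivial.

\emph{For general $s_i$ the divisor $L$ is ample.} Indeed, $H$ separates any $2n$ points. By Lemma~\ref{lem:bertini}(2) for $\cO_Y(H)^{\oplus(n-1)}$, the tuples $(s_i)$ for which a given $C_t$ is reducible have codimension at least $n$. As $t$ varies in dimension $n-1$, all $C_t$ are irreducible for a general tuple.
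\end{ex}

For surfaces, the use of a blow-up and of two ample curves meeting in one point to obtain $\Fu=3$ is due to \cite{CKMSb}.

\subsection{Convex Fujita numbers different from $n$}\label{sec:notn}

\begin{prop}\label{prop:criterion}
Consider a covering datum with $r=n$ and $w=k-n$, such that $\Sigma$ is one point $p$, the divisor $L$ is ample, $L-D_1$ is nef, and $M_1$ is trivial on $C=D_1\cap\dots\cap D_{n-1}$. Then $R$ is ample and $K_X+(k-1)R$ has a base point. If $n\geq3$, then $\Fu(X)=k$.
\end{prop}
\begin{proof}
By \eqref{eq:classes} the divisor $R$ is ample. It restricts to a single point $q$ on the smooth curve $C_X=R_1\cap\dots\cap R_{n-1}$, because $R\sim R_n$. Likewise $R_1$ restricts to $(k-n)q$ and $R_2,\dots,R_{n-1}$ restrict to $q$. By adjunction $K_X+(k-1)R$ restricts to $K_{C_X}+q$. Thus $q$ is a base point and $\Fu(X)\geq k$.

Let $n\geq3$, and let $A$ be a sum of at least $k$ ample divisors. Suppose that $K_X+A$ has a base point. By Lemma~\ref{lem:pic} we may choose $M$ as in Proposition~\ref{prop:base}. Then
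\[
k\leq(A\cdot C_X)=k-1+(f^*M\cdot C_X).
\]
The smooth curve $C$ is irreducible because $(L\cdot C)=1$, and we conclude $(M\cdot C)\geq1$. So
\[
P=M+L\equiv\Big(M+\frac1mD\Big)+\frac{m-n}mL+\frac1m(L-D_1)
\]
is ample with $(P\cdot C)\geq2$. By Lemma~\ref{lem:gg}(2), applied on $D_1$ to the restrictions of $D_2,\dots,D_{n-1}$, some section of $(K_V+D+M)|_{D_1}$ is nonzero at $p$. It lifts to $V$, since $\rH^1(V,K_V+(n-2)L+P)=0$. This contradicts the choice of $M$.
\end{proof}

\begin{prop}\label{prop:data}
Let $1\leq k\leq n+1$ and $k\neq n$. Then there is a birational morphism $V\to Y$ such that $V$ carries a covering datum as in Proposition~\ref{prop:criterion}.
\end{prop}
\begin{proof}
By Remark~\ref{rmk:D0} we may ignore $D_0$. For $k=n+1$ we take Example~\ref{ex:blowup} with general $s_i$, and put $w=1$ and $M_1=0$.

Now let $b=n-k\geq1$. Let $V_1\to Y$ be the blow-up of a point $y$, with exceptional divisor $E$. Let $Q\subset E$ be a smooth hypersurface of degree $b-1$, empty if $b=1$. Let $V\to V_1$ be the blow-up of $Q$, with exceptional divisor $E'$. The strict transform $D_1=E-E'$ is a $\bP^{n-1}$ with normal bundle $\cO(-b)$. The boundary of a tubular neighborhood of $D_1$ has fundamental group $\bZ/b\bZ$, which gives (D4).

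The sheaf $\mathcal I_Q(-(b-1)E)$ is generated over $Y$, near $y$ by $\mathfrak m_y^b$ and by the equation of $Q$ written in local coordinates. So we can choose an ample divisor $H$ on $Y$, divisible by $m$, such that on $V_1$ the sheaf $\mathcal I_Q(H-(b-1)E)$ is globally generated, $H-E$ is very ample, and $H-bE$ is nef. Then
\[
W=H-(b-1)E-E'
\]
is globally generated, relatively ample over $V_1$, and trivial on $D_1$. Choose $\beta\geq1$ such that $m$ divides $1+b\beta$, and put $L=H-E+\beta W$. This divisor is ample and globally generated, and it restricts to $\cO(1)$ on $D_1$. We compute
\[
D_1+bL=(b-1)H+(1+b\beta)W,\qquad L-D_1=(H-E)+(H-bE)+(\beta-1)W.
\]
Hence $D_1\sim-bL+mM_1$ with $M_1$ trivial on $D_1$, and $L-D_1$ is nef. General members $D_2,\dots,D_n$ of $|L|$ complete the datum.
\end{proof}

Together with Lemma~\ref{lem:pi1} and Proposition~\ref{prop:base}, this proves Theorem~\ref{thm:main} for $n\geq3$ and $k\neq n$.

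\subsection{Convex Fujita number $n$}
Proposition~\ref{prop:criterion} would now require $w=0$, which is not allowed. We use a cover that is totally ramified over a curve instead.

\begin{prop}\label{prop:kn}
Theorem~\ref{thm:main} holds for $k=n\geq3$.
\end{prop}
\begin{proof}
\emph{The covering datum.} Let $V'\to Y$ be as in Example~\ref{ex:blowup}, with $L$ ample and the sections numbered $s_0,\dots,s_{n-1}$. Put $e=n+2$ and
\[
V=\{u_1^{me}s_0=u_0^{me}s_1\}\subset V'\times\bP^1.
\]
Let $W$ be the class of a fiber of $V\to\bP^1$. We take $r=n-1$ and
\[
D_1=\{s_0=s_1=0\}\times\bP^1,\qquad D_i=V\cap\{s_i=0\}\quad(2\leq i\leq n-1).
\]
In the chart $u_1=1$ the equation of $V$ is $s_0=u_0^{me}s_1$. Where $s_0\neq0$ the map $V\to V'$ is \'etale, and elsewhere the equation eliminates the local coordinate $s_0$. The other chart is symmetric. Hence $V$ is smooth and the $D_i$ have simple normal crossings. As $V$ is an ample divisor, it is connected and $\pi_1(V)\simeq\pi_1(Y)$. The map $V\to V'$ is generically finite with fibers of dimension at most $1$, so $L$ is almost ample on $V$. The $D_i$ are connected by Lemma~\ref{lem:lef}, applied twice on $V'$ in the case of $D_1$.

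The section $s_0/u_0^{me}=s_1/u_1^{me}$ shows that $D_1\sim L-meW$. So we put $w=1$ and $M_1=-eW$. If $\lambda$ is a general line in $E_j\cap\{s_0=0\}\simeq\bP^{n-2}$, then $\lambda\times\{u_0=0\}$ lies in $V$ and meets $D_1$ transversally in one point. This gives (D4).

Let $D_0\in|aL|$ be general, where $a\gg0$ and $m$ divides $a-1$. It is disjoint from $\Sigma=\{p\}\times\bP^1$. For (D5) take $B=a_0L+W$ with $a_0L$ very ample on $V'$. Then both coefficients in
\[
\tfrac1mD_0-\theta D_1-(n+1)B\equiv\big(\tfrac am-\theta-(n+1)a_0\big)L+(\theta me-n-1)W
\]
are positive. The associated cover $X$ has ample canonical bundle, and $\pi_1(X)\simeq\pi_1(Y)$.

\smallskip
\emph{The lower bound.} The divisor $R+f^*W\equiv f^*(\frac1mL+W)$ is ample. For a general fiber $F$ of $V\to\bP^1$, the curve $C_X=f^*F\cap R_2\cap\dots\cap R_{n-1}$ is smooth. The divisor $R\sim R_1+ef^*W$ restricts to a single point $q$ on it, because $R_1\cap\dots\cap R_{n-1}$ is a section over $\bP^1$. By adjunction $K_X+(n-1)(R+f^*W)$ restricts to $K_{C_X}+q$, and so it has a base point.

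\smallskip
\emph{The upper bound.} Suppose that $K_X+A$ has a base point, where $A$ is a sum of at least $n$ ample divisors. Choose $M$ by Lemma~\ref{lem:pic} and Proposition~\ref{prop:base}, and let $x\in\Sigma$ be a base point of $K_V+D+M$. Let now $F$ be the fiber through $x$. The curve $C=F\cap D_2\cap\dots\cap D_{n-1}$ is a copy of some $C_t\subset V'$. So it is integral and smooth at $x$, and $(L\cdot C)=1$. From
\[
n\leq(A\cdot C_X)=n-1+(f^*M\cdot C_X)
\]
we get $(M\cdot C)\geq1$. Since $M+\frac1mD\equiv M+\frac{n-1}mL-eW$ is ample, so are $M+L$ and $M+L-W$.

By Lemma~\ref{lem:gg}(2) with $P=M+L$, the divisor $K_V+F+(n-1)L+M$ has a section that is nonzero at $x$. On $F$ this line bundle agrees with $K_V+D+M$. Moreover
\[
\rH^1(V,K_V+D+M-F)=\rH^1\big(V,K_V+D_1+(n-3)L+(M+L-W)\big)=0
\]
by Lemma~\ref{lem:gg}(1). So the restricted section lifts to $K_V+D+M$, contradicting the choice of $x$.
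\end{proof}

\subsection{Surfaces}
Lemma~\ref{lem:pic} is not available for $n=2$, and we rely on Reider's theorem \cite[Theorem~1]{Rei88}: if $A$ is ample with $(A^2)\geq5$ and $K_X+A$ has a base point, then some effective divisor $\Gamma$ has $(A\cdot\Gamma)=1$ and $(\Gamma^2)=0$. It implies $\Fu(X)\leq3$, and $\Fu(X)\leq2$ if $K_X$ is divisible by $2$, see \cite[Proposition~2.1]{CKMSa}.

For $k=1$ we also need a Noether--Lefschetz statement, which we prove by the infinitesimal method of \cite{CGGH83}.

\begin{lem}\label{lem:NL}
Let $n=r=2$, and in Remark~\ref{rmk:D0} take $a\gg0$ and $D_0$ very general. Then $I_0$ acts trivially on $\Pic(X)$.
\end{lem}
\begin{proof}
Since $I_0$ fixes $R_0$ pointwise, by Lemma~\ref{lem:lef} it suffices to show that $I_0$ acts trivially on $\NS(X)_\bQ$. Varying the equation of $D_0$ gives a smooth family of $G$-covers over an open subset of $\rH^0(V,D_0)$. At a very general point, all classes in $\NS(X)$ remain of type $(1,1)$ in the nearby fibers. They are therefore orthogonal to the image of the map
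\[
\rH^0(V,D_0)\otimes\rH^0(X,K_X)\longrightarrow\rH^1(X,\Omega^1_X)
\]
given by cup product with Kodaira--Spencer classes. The intersection form on $\rH^1(X,\Omega^1_X)$ is perfect and $G$-invariant. So it is enough to show that the image contains the $\chi$-eigenspace for every character $\chi$ of $G$ that is nontrivial on $I_0$.

Let $\Delta\geq D_0$ be the sum of those $D_i$ for which $\chi$ is nontrivial on $I_i$, and let $N$ be the line bundle $(f_*\omega_X)^\chi$. A computation in the coordinates \eqref{eq:local}, see also \cite[\S4]{Par91}, gives
\[
(f_*T_X)^G=T_V(-\log(D_0+D)),\qquad(f_*\Omega_X^1)^\chi=T_V(-\log\Delta)\otimes N.
\]
Moreover $N=N'+jaB$, where $1\leq j\leq m-1$ and $N'$ do not depend on $a$ or $D_0$, as one reads off from the divisors of the $\varphi_i$. The Kodaira--Spencer classes are those of the pair $(V,D_0+D)$. Hence the $\chi$-part of our map is the composite
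\[
\rH^0(V,D_0)\otimes\rH^0(V,N)\to\rH^0(V,N+D_0)\to\rH^0(D_0,N+D_0)\to\rH^1(V,T_V(-\log\Delta)\otimes N),
\]
where the last arrow comes from
\[
0\to T_V(-\log\Delta)\to T_V(-\log(\Delta-D_0))\to\cO_{D_0}(D_0)\to0.
\]
For $a\gg0$ the first arrow is surjective by \cite[Example~1.2.22]{Laz04}. The other two are surjective by Serre vanishing, since $\Delta-D_0$ does not depend on $a$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
Theorem~\ref{thm:main} holds for $n=2$.
\end{prop}
\begin{proof}
For $k=3$, combine Propositions~\ref{prop:criterion} and~\ref{prop:data} with the bound $\Fu(X)\leq3$.

\smallskip
For $k=2$, choose $H_0$ very ample with $K_Y+H_0$ divisible by $2$, and let $H=aH_0$ with $a\gg0$ odd. By Example~\ref{ex:blowup}, two general sections $s_0,s_1$ of $H$ span a pencil whose members are all irreducible. As in Proposition~\ref{prop:kn}, the surface
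\[
X=\{u_1^4s_0=u_0^4s_1\}\subset Y\times\bP^1
\]
is smooth with $\pi_1(X)\simeq\pi_1(Y)$. Let $F$ be a general fiber of $X\to\bP^1$. Then $K_X\sim K_Y+H+2F$ is ample and divisible by $2$, so $\Fu(X)\leq2$. A base point of the pencil gives a section $S$. As all fibers are irreducible, $A=S+cF$ is ample for $c\gg0$ by the Nakai--Moishezon criterion. The point $S\cap F$ is a base point of $K_X+A$. This lower bound is the criterion for pseudosplit irreducible fibrations of \cite[\S2]{CKMSb}.

\smallskip
For $k=1$ we use a congruence argument modeled on \cite[Proposition~4.10]{CKMSa}. Take the datum of Proposition~\ref{prop:data} with $m=23$, and $D_0$ as in Lemma~\ref{lem:NL}. Then $K_X$ has a base point by Proposition~\ref{prop:criterion}, and $(R_1^2)=(D_1^2)=-1$.

The fixed locus of $I_0$ consists of the connected curve $R_0$ and the point $q=R_1\cap R_2$. By Lemma~\ref{lem:NL}, every line bundle $A$ on $X$ has an $I_0$-linearization, which we may take to be trivial along $R_0$. The natural linearization of $\cO_X(R_1)$ is trivial along $R_0$. It is nontrivial at $q$, since $q$ is an isolated fixed point. So for some integer $\nu(A)$ the bundle $A-\nu(A)R_1$ has trivial action over all fixed points, and therefore descends to a line bundle on $X/I_0$.

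The quotient map has degree $23$, and so has its restriction to $R_1$. Thus a pullback from $X/I_0$ has intersection number divisible by $23$ with $R_1$ and with any other such pullback. It follows that
\[
(A\cdot A')=-\nu(A)\nu(A')\quad\text{in }\bZ/23\bZ
\]
for all divisors $A,A'$. Modulo $23$ the numbers $1,2,3,4$ are squares and $-1$ is not. Hence every ample $A$ has $(A^2)\geq5$. If $(\Gamma^2)=0$, then $23$ divides $\nu(\Gamma)$, and so $(A\cdot\Gamma)\neq1$. By Reider's theorem $K_X+A$ is globally generated. Thus $\Fu(X)=1$.
\end{proof}

\section{Fujita extreme varieties}

\subsection{Finite covers}\label{sec:finite}
To prove Theorem~\ref{B} we need a substitute for Example~\ref{ex:blowup} that contracts no curve. The first step is an effective version, for a point, of a construction of Koll\'ar and Voisin \cite{KV24}. The idea of blowing up a graph over a hypersurface is theirs.

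\begin{lem}\label{lem:KV}
Let $Y$ be a smooth projective variety of dimension $n\geq1$. There is a smooth projective variety $Z$, of some dimension $d$, with the following properties.
\begin{enumerate}
\item There is a surjective morphism $Z\to Y$ that induces an isomorphism on $\pi_1$ and whose fibers all have dimension $d-n$.
\item There are effective divisors $S_1,\dots,S_d$ on $Z$ whose intersection scheme is a reduced point.
\end{enumerate}
\end{lem}
\begin{proof}
For $n=1$ take $Z=Y$. For $n\geq2$, let $Y'\subset Y$ be a smooth hyperplane section, and choose $Z'\to Y'$ and $S'_1,\dots,S'_{d'}$ by induction. Write each $S_i'$ as a difference of very ample divisors. This embeds $Z'$ in a product of projective spaces to which the bundles $\cO(S'_i)$ extend. Let $\Pi$ be the projective completion of the total space of the direct sum of these extensions. It is simply connected. The equations of the $S_i'$ embed $Z'$ in $\Pi$, in such a way that the coordinate hyperplanes $T_i\subset\Pi$ restrict to $S'_i$.

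Let $Z$ be the blow-up of $\Pi\times Y$ along the diagonally embedded $Z'$. Its exceptional divisor $E$ is a $\bP^c$-bundle over $Z'$, where $d=d'+c+1$. The fibers of $E\to Y'$ have dimension $d'-(n-1)+c=d-n$, and (1) follows. The divisors $E,T_1,\dots,T_{d'}$ cut out one reduced fiber $\bP^c$. For a sufficiently ample $H$ on $\Pi\times Y$, we then cut out a reduced point by $c$ general members of $|H-E|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $Z$ as in Lemma~\ref{lem:KV}, and let $\sigma_j$ be an equation of $S_j$. Choose a very ample $H$ on $Z$ such that all $S_j+H$ are globally generated. Let $\mathbf P=\bP(\cO_Z(-H)\oplus\cO_Z^{\oplus n})$ be the bundle of one-dimensional quotients, let $L$ be its tautological class, and put $N=L+H$. The homogeneous coordinates are a section $x_0$ of $N$ and sections $x_1,\dots,x_n$ of $L$. Set
\[
Z_0=\{x_1=\dots=x_n=0\}\simeq Z,\qquad U=\mathbf P\setminus Z_0.
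\]
The system $|N|$ is base point free and separates the points of $U$.

Let $a=2n+2$. Let $\cA$ be the affine space of tuples $(F_1,\dots,F_d)$, where $F_j\in\rH^0(\mathbf P,S_j+aN)$ agrees with $\sigma_jx_0^a$ on $Z_0$. Given $a$ distinct points of $U$, choose a section $hx_i$ of $S_j+N$ that is nonzero at the first point, with $h\in\rH^0(Z,S_j+H)$ and $i\geq1$. Multiplying it by $a-1$ suitable sections of $N$, we obtain a section that vanishes on $Z_0$ and at exactly the other $a-1$ of the given points. So $\cA$ satisfies the hypothesis of Lemma~\ref{lem:bertini} on $U$ with $\ell=n+1$.

Let $V$ be the zero scheme of a general element of $\cA$. It meets $Z_0$ in a reduced point $p$, at which the $F_j$ and $x_1,\dots,x_n$ form local coordinates. By Bertini's theorem on $U$, it follows that $V$ is smooth of dimension $n$ and that the divisors $D_i=V\cap\{x_i=0\}$, $1\leq i\leq n$, have simple normal crossings.

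Both $U$ and $\mathbf P\setminus\{x_1=0\}$ are bundles over $Z$ with simply connected fibers. Applying Theorem~\ref{thm:GM} to each of them $d$ times, we see that $V$ is connected and that $\pi_1(V)=\pi_1(V\setminus\{p\})$ and $\pi_1(V\setminus D_1)$ both map isomorphically to $\pi_1(Y)$. In particular the meridian of $D_1$ is trivial.

The fibers of $U\to Y$ have dimension $d$. The fibers of $(x_1:\dots:x_n):U\to\bP^{n-1}$ are line bundles over $Z$, hence varieties of dimension $d+1$. Both families have fewer than $\ell$ parameters, so Lemma~\ref{lem:bertini} applies to all their members at once. It shows that $V\to Y$ is finite and that all curves $C_t$ of the sections $x_1,\dots,x_n$ on $V$ are irreducible. By Lemma~\ref{lem:ample}, $L$ is ample on $V$.

With $w=1$, $M_1=0$, any prime $m>n$ and Remark~\ref{rmk:D0} we obtain a covering datum. The associated cover $X$ is finite over $Y$, has the same fundamental group, and has ample canonical bundle. Proposition~\ref{prop:criterion}, together with Reider's bound if $n=2$, gives $\Fu(X)=n+1$.
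\end{proof}

\subsection{Deformation to a Fujita simple variety}\label{sec:deform}
We let $L$ in Example~\ref{ex:blowup} specialize to a divisor that is no longer ample. The base point of $K_X+nR$ persists, but it ceases to count for $\Fu(X)$.

\begin{proof}[Proof of Theorem~\ref{C}]
Choose $Y$ of dimension $n$ with $\pi_1(Y)\simeq\pi$, a prime $m>n$, and $H=2nH_0$ with $H_0$ very ample. The choices $(s_1,\dots,s_n;p)$ in Example~\ref{ex:blowup} form an open subset $\mathcal T$ of a vector bundle over $Y$. Thus $\mathcal T$ is irreducible, and $L$ is ample on a dense open subset of it.

We construct a special point $o\in\mathcal T$. Take general sections $u,v$ of $nH_0$ and $\sigma_2,\dots,\sigma_n$ of $H$. The common zero scheme of $uv,\sigma_2,\dots,\sigma_n$ is finite and reduced. By Bertini's theorem, a general basis $s_1,\dots,s_n$ of their span defines smooth divisors with simple normal crossings. Let $p$ be a common zero with $v(p)\neq0$. On the resulting variety $V_o$, the strict transform $C'$ of $\{uv=\sigma_2=\dots=\sigma_{n-1}=0\}$ is numerically equivalent to $C=D_1\cap\dots\cap D_{n-1}$. Its component on which $v$ vanishes misses $p$ and has $L$-degree $0$.

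Let $T$ be a smooth connected curve mapping to $\mathcal T$ that passes through $o$ and meets the open set where $L$ is ample. Blowing up the other common zeros in $Y\times T$ gives a smooth projective family of varieties $V_t$. Apply Remark~\ref{rmk:D0} on $V_o$, with $w=1$, $M_1=0$, and $B$ the restriction of a relatively very ample divisor. For $a\gg0$ the divisor $D_0$ extends to the family near $o$. After shrinking $T$ we have a covering datum on every $V_t$, and $L$ is ample for $t\neq o$. We perform the construction of \S\ref{sec:covers} on the total space. By \eqref{eq:local} the result is a smooth projective family whose fibers are the associated covers $X_t$. All of them have ample canonical bundle and fundamental group $\pi$. For $t\neq o$ we have $\Fu(X_t)=n+1$ by Proposition~\ref{prop:criterion}.

Let $A$ be zero or ample on $X_o$, and suppose that $K_{X_o}+A$ has a base point. By Lemma~\ref{lem:pic} and Proposition~\ref{prop:base} we have $A\equiv f^*(M+\frac nmL)$, where $p$ is a base point of $K_{V_o}+nL+M$. The degree of $M+\frac nmL$ on $C$ is not an integer. So $A\neq0$, and $M+\frac nmL$ is ample.

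Since $L$ is nef and $(L\cdot C')=1$, every component $\Gamma$ of $C'$ has $(L\cdot\Gamma)\in\{0,1\}$. From $(M\cdot\Gamma)>-\frac nm(L\cdot\Gamma)$ we get $(M\cdot\Gamma)\geq0$, with strict inequality on the component of $L$-degree $0$. Hence $(M\cdot C)=(M\cdot C')\geq1$. The curve $C$ is smooth and irreducible, being the strict transform of a smooth complete intersection in $Y$. The divisor $P=M+L$ is ample with $(P\cdot C)\geq2$. By Lemma~\ref{lem:gg}(2), the point $p$ is not a base point of $K_{V_o}+nL+M$. This contradiction shows that $\Fu(X_o)=0$.
\end{proof}

\begin{thebibliography}{CGGH83}

\bibitem[Arm68]{Arm68} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[Ben11]{Ben11} O.~Benoist, \emph{Le th\'eor\`eme de Bertini en famille}, Bull. Soc. Math. France \textbf{139} (2011), 555--569.

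\bibitem[CGGH83]{CGGH83} J.~Carlson, M.~Green, P.~Griffiths, J.~Harris, \emph{Infinitesimal variations of Hodge structure (I)}, Compositio Math. \textbf{50} (1983), 109--205.

\bibitem[Cat22]{Cat22} F.~Catanese, \emph{Pluricanonical maps and the Fujita conjecture}, arXiv:2206.05142.

\bibitem[CKMSa]{CKMSa} J.~Chen, A.~K\"uronya, Y.~Mustopa, J.~Stix, \emph{Convex Fujita numbers are not determined by the fundamental group}, arXiv:2301.06367.

\bibitem[CKMSb]{CKMSb} J.~Chen, A.~K\"uronya, Y.~Mustopa, J.~Stix, \emph{Convex Fujita numbers and the Kodaira--Enriques classification of surfaces}, Manuscripta Math. \textbf{177} (2026), Article 17; arXiv:2310.16987.

\bibitem[EL93]{EL93} L.~Ein, R.~Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. \textbf{6} (1993), 875--903.

\bibitem[Fuj87]{Fuj87} T.~Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 167--178.

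\bibitem[GM88]{GM88} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Han26]{Han26} J.~Han, \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.

\bibitem[Kaw97]{Kaw97} Y.~Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. \textbf{308} (1997), 491--505.

\bibitem[KS21]{KS21} P.~Kmentt, A.~Shute, \emph{The Bertini irreducibility theorem for higher codimensional slices}, arXiv:2111.06697.

\bibitem[KV24]{KV24} J.~Koll\'ar, C.~Voisin, \emph{Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension}, Ann. of Math. \textbf{200} (2024); arXiv:2311.04714.

\bibitem[LW54]{LW54} S.~Lang, A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

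\bibitem[OAI26]{OAI26} OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Par91]{Par91} R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[PT95]{PT95} R.~Pardini, F.~Tovena, \emph{On the fundamental group of an abelian cover}, Internat. J. Math. \textbf{6} (1995); arXiv:alg-geom/9305011.

\bibitem[PS20]{PS20} B.~Poonen, K.~Slavov, \emph{The exceptional locus in the Bertini irreducibility theorem for a morphism}, arXiv:2001.08672.

\bibitem[Rei88]{Rei88} I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

\bibitem[YZ20]{YZ20} F.~Ye, Z.~Zhu, \emph{On Fujita's freeness conjecture in dimension 5}, Adv. Math. \textbf{371} (2020), 107210.

\end{thebibliography}

\end{document}
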